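\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{f^{\mathrm{mon}}}
\newcommand{\subs}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[The probabilistic intuition in Avoider--Enforcer games]{On the probabilistic intuition in Avoider--Enforcer games}
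\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be an increasing family of subsets of a finite set $X$. In the monotone $(1:b)$ Avoider--Enforcer $\F$-game the players take turns claiming free elements of $X$, Avoider at least one and Enforcer at least $b$ at a time. Enforcer wins if the final set of Avoider belongs to $\F$.

The probabilistic intuition predicts that Enforcer wins as long as $b$ is small compared with $1/p_c(\F)$, where $p_c(\F)$ is the threshold probability of $\F$. The prediction is known to be correct for a number of particular games, such as connectivity and Hamiltonicity.

We prove it for every family up to a factor of $\sqrt{\ln b}$: Enforcer wins whenever $p_c(\F)\le c/(b\sqrt{\ln(eb)})$, where $c>0$ is an absolute constant. We also show that this factor is not needed when $\F$ is an intersection of families of bounded rank whose failure probabilities have a small sum. As applications, we find the order of the threshold bias for covering all vertices by cliques and for diameter two. For clique factors, hypergraph perfect matchings and bounded-degree spanning trees we determine it up to a factor of $O(\sqrt{\ln n})$.
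\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a \emph{positional game} two players share out the elements of a finite board, and the winner is decided by the set which one of them holds at the end. Nothing is hidden and no chance is involved. Nevertheless, it has been known since the work of Chv\'atal and Erd\H{o}s \cite{CE} that the outcome of optimal play can often be guessed by letting both players move at random. This principle, called the \emph{probabilistic intuition}, is a central theme of the monographs \cite{Beck,book}. In this paper we ask to what extent it is a theorem for \emph{Avoider--Enforcer} games. The next two subsections give the background, and the third states our results.

\subsection{Clever play and random play}
A family $\F$ of subsets of a finite set $X$ is \emph{increasing} if it is closed under taking supersets, and \emph{non-trivial} if $\emptyset\notin\F$ and $X\in\F$. Let $X_p$ be the random set containing each element of $X$ independently with probability $p$. The \emph{threshold probability} $p_c(\F)$ of a non-trivial increasing family is the unique $p$ with $\PP(X_p\in\F)=1/2$.

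A player who claims one element for every $b$ elements claimed by the opponent ends up with a set of density about $1/(b+1)$. One may therefore expect that this set can be steered into $\F$ roughly until $b$ reaches $1/p_c(\F)$. In \emph{Maker--Breaker} games, where the owner of the set does the steering, this is correct for connectivity \cite{GS} and for Hamiltonicity \cite{Kr}. In general it is far from the truth. Maker can build a triangle in $K_n$ only for $b=O(\sqrt n)$ \cite{CE}, although the threshold probability is of order $1/n$; see \cite{BL} for other fixed graphs.

For \emph{Picker--Chooser} games, one direction of the intuition always holds. Here Picker repeatedly offers $b$ free elements, of which Chooser keeps one and the rest are discarded. Nenadov \cite{Ne} recently proved that for every non-trivial increasing $\F$, Picker can steer Chooser's set into $\F$ whenever $b\le 1/(128\,p_c(\F))$.

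\subsection{Avoider--Enforcer games}
We use the \emph{monotone} rules of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}. In the monotone $(1:b)$ \emph{$\F$-game} the players alternately claim free elements of $X$, with Avoider moving first. In each turn Avoider claims at least one element and Enforcer claims at least $b$. If fewer than $b$ elements are free, he takes all of them. Enforcer wins if Avoider's set belongs to $\F$ when the board is exhausted, and otherwise she wins. A win for Enforcer remains a win when $b$ decreases. The \emph{threshold bias} $\fm(\F)$ is the supremum of the values of $b$ for which he wins, or zero if there are none. Under the older \emph{strict} rules \cite{HKS}, the players claim exactly one and exactly $b$ elements.

Hefetz, Krivelevich and Szab\'o \cite{HKS} gave a potential criterion which, with the roles of the players exchanged, lets Enforcer make Avoider meet every member of a given collection of large sets. Krivelevich and Szab\'o \cite{KS} showed that he can force a Hamilton cycle in $K_n$ for $b\le(1-o(1))n/\ln n$, whereas Avoider can keep a vertex isolated for $b\ge(1+o(1))n/\ln n$ \cite{HKSS}. Thus the intuition is accurate for connectivity, perfect matchings and Hamiltonicity. Sometimes Enforcer does much better than predicted: the triangle game has threshold bias $\Theta(n^{3/2})$ \cite{HKSS}. Other games are treated in \cite{B14,FKN,Fo,stars}.

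For the strict game in which Avoider must not build a fixed graph $H$, Bednarska-Bzd\c{e}ga, Ben-Eliezer, Gishboliner and Tran \cite{BBGT} proved that the least bias at which she wins is $O(1/p_c)$. They conjectured that this is the right order, and confirmed it when each component of $H$ contains at most one cycle. All of these results suggest the following question.

\begin{question*}
Is there an absolute constant $c>0$ such that Enforcer wins the monotone $(1:b)$ $\F$-game whenever $p_c(\F)\le c/b$?
\end{question*}

Enforcer has much less control than Picker. He cannot confine his opponent to a small offer while saving the rest of the board for later. The only way for him to deny her an element is to claim it, and then it is lost for good.

\subsection{Our contributions}
Our main result answers the question up to a factor of $\sqrt{\ln(eb)}$. It assumes nothing about the structure of $\F$ or the size of the board.

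\begin{theorem}\label{main}
Let $\F$ be a non-trivial increasing family and let $b$ be a positive integer. If
$$p_c(\F)\le \frac{10^{-6}}{b\sqrt{\ln (eb)}},$$
then Enforcer wins the monotone $(1:b)$ $\F$-game. Consequently,
$$\fm(\F)\ge\left\lfloor\frac{10^{-6}}{p_c(\F)\sqrt{\ln(e/p_c(\F))}}\right\rfloor .$$
\end{theorem}

The connectivity game shows that this is best possible up to the square root and the constant. We do not know whether the square root can be removed in general. Our second result removes it for conjunctions of local conditions. The \emph{rank} of an increasing family is the largest size of a minimal member.

\begin{theorem}\label{local}
Let $\F_1,\dots,\F_k$ be increasing families on $X$ of rank at most $r$, where $r\ge1$, and let $p=1/(4rb)$. If
$$\sum_{i=1}^k\PP(X_p\notin\F_i)<\frac12,$$
then Enforcer wins the monotone $(1:b)$ game for $\F_1\cap\dots\cap\F_k$.
\end{theorem}

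Up to constants, the case $r=1$ is the criterion of \cite{HKS}. For larger $r$, the theorem turns an argument based on Janson's inequality and a union bound into a strategy for Enforcer. In the following two games the resulting bound has the right order. Let $\mathcal C_r(n)$ be the family of graphs on $n$ labelled vertices in which every vertex lies in a copy of $K_r$, and let $\mathcal D(n)$ be the family of those of diameter at most two.

\begin{theorem}\label{tight}
For every fixed $r\ge3$,
$$\fm(\mathcal C_r(n))=\Theta\Big(n^{2/r}(\ln n)^{-1/\binom r2}\Big).$$
Moreover, $\fm(\mathcal D(n))=\Theta\big(\sqrt{n/\ln n}\big)$.
\end{theorem}

In both cases the answer is of order $1/p_c$ (see \cite{Sp}), including the fractional power of the logarithm. Finally, Theorem~\ref{main} makes the known thresholds for spanning structures available to Enforcer.

\begin{cor}\label{spanning}
Fix $r\ge3$ and $\Delta\ge2$. In each of the following cases,
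$$\fm(\F)=\Omega\big(\beta/\sqrt{\ln n}\big)\qquad\text{and}\qquad\fm(\F)=O(\beta).$$
\begin{enumerate}[{\rm (i)}]
\item $\F$ consists of the $n$-vertex graphs with a $K_r$-factor, $r\mid n$, and $\beta=n^{2/r}(\ln n)^{-1/\binom r2}$.
\item $\F$ consists of the $n$-vertex $r$-uniform hypergraphs with a perfect matching, $r\mid n$, and $\beta=n^{r-1}/\ln n$.
\item $\F$ consists of the $n$-vertex graphs containing every $n$-vertex tree of maximum degree at most $\Delta$, and $\beta=n/\ln n$.
\end{enumerate}
\end{cor}

Enforcer's strategies use the potential method of Erd\H{o}s and Selfridge \cite{ES}. Following Nenadov \cite{Ne}, we measure a position by the probability that a random completion of Avoider's set lies in $\F$, and we compare the gain from including an element with the loss from deleting it. The difficulty is that Enforcer's own deletions may make other elements worthless, and Avoider is free to choose those. To deal with this, in the proof of Theorem~\ref{main} we maximise the probability over a class of \emph{clustered} random sets. We show that if Enforcer has no good move, then the clustering can be improved.

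\subsection{Organisation}
Section~\ref{prelim} fixes notation and records three basic facts. In Section~\ref{sec:short} we prove Theorems~\ref{local} and~\ref{tight} and deduce Corollary~\ref{spanning}. The two lemmata on Avoider's play used there are proved in Section~\ref{sec:avoider}. Section~\ref{sec:cluster} contains the proof of Theorem~\ref{main}, and does not depend on Sections~\ref{sec:short} and~\ref{sec:avoider}. Open problems are discussed in Section~\ref{sec:conc}, and some numerical estimates are checked in the appendix.

\section{Preliminaries}\label{prelim}

A \emph{position} is a pair $(A,U)$, where $A$ is Avoider's set and $U$ is the set of free elements. The \emph{residual family} of $\F$ in this position is $\{S\subs U: A\cup S\in\F\}$. It is increasing, and its rank is at most that of $\F$.

Let $\G$ be an increasing family on $U$ and let $W$ be a random subset of $U$, with any distribution. For $B\subs U$ and $x\in U\setm B$ put
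\begin{gather*}
L_B=\{W\in\G,\ W\setm B\notin\G\},\qquad \ell(B)=\PP(L_B),\\
g_B(x)=\PP\big((W\setm B)\cup\{x\}\in\G\big)-\PP(W\setm B\in\G).
\end{gather*}
We call $\ell(B)$ the \emph{cost} of $B$, and $g_B(x)\ge0$ the \emph{gain} of $x$. Thus
\begin{equation}\label{balance}
\PP\big((W\setm B)\cup\{x\}\in\G\big)=\PP(W\in\G)-\ell(B)+g_B(x).
\end{equation}
A set $B$ is \emph{safe} if $|B|\ge b$, $B\ne U$, and $g_B(x)\ge\ell(B)$ for every $x\in U\setm B$. The first fact below is immediate from the definitions.

\begin{fact}\label{fact:mono}
If $B\subs B'$, then $L_B\subs L_{B'}$. If $L_B$ occurs, then $B$ meets every member of $\G$ contained in $W$, and in particular it meets $W$.
\end{fact}

\begin{fact}\label{fact:ratio}
Let $x\in U\setm B$, and suppose that $\PP(x\in W\mid W\setm\{x\})\le q<1$ almost surely. Then
$$\ell(B\cup\{x\})-\ell(B)\le\frac{q}{1-q}\,g_B(x).$$
\end{fact}

\begin{proof}
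Let $E$ be the event that $(W\setm B)\cup\{x\}\in\G$ and $(W\setm B)\setm\{x\}\notin\G$. It is determined by $W\setm\{x\}$. The left-hand side equals $\PP(E,\,x\in W)\le q\,\PP(E)$, while $g_B(x)=\PP(E,\,x\notin W)\ge(1-q)\PP(E)$.
\end{proof}

\begin{fact}[Janson's inequality, see \cite{JLR}]\label{fact:janson}
Let $\cH$ be a collection of subsets of $X$. Put $\mu=\sum_{S\in\cH}p^{|S|}$ and $\nu=\sum p^{|S\cup S'|}$, where the second sum is over pairs of distinct intersecting members of $\cH$. Then $X_p$ contains no member of $\cH$ with probability at most $e^{-\mu+\nu}$.
\end{fact}

\section{Proofs of Theorems~\ref{local} and~\ref{tight} and Corollary~\ref{spanning}}\label{sec:short}

\subsection{Proof of Theorem~\ref{local}}
This short argument is also the model for the proof of Theorem~\ref{main}.

\begin{proof}[\textbf{Proof of Theorem~\ref{local}}]
Let $\Phi(A,U)=\sum_i\PP(A\cup U_p\notin\F_i)$. Initially $\Phi<1/2$, and $\Phi$ does not increase when Avoider claims an element. Suppose that it is Enforcer's turn, that $\Phi<1/2$, and that $A\notin\F_i$ for some $i$. Put $m=2rb$, so that $pm=1/2$. Then
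$$(1-p)^{|U|}\le\Phi<1/2\le(1-p)^m,$$
and hence $|U|>m$.

Take $W=U_p$. Let $\ell(B)$ and $g_B(x)$ be the sums of the costs and of the gains over the $k$ residual families, and define safe sets in terms of these sums. We claim that a safe set exists. Suppose not, and let $\kappa$ be the least cost of a set of size $b$. Then $\kappa>0$, since a $b$-set of cost zero would be safe.

Start with a $b$-set $B$ of cost $\kappa$. As long as $|B|<m$, add to $B$ an element $x$ with $g_B(x)<\ell(B)$. By Fact~\ref{fact:ratio}, each step multiplies the cost by at most $1/(1-p)$. We obtain an $m$-set $T$ with
$$\ell(T)\le(1-p)^{-(m-b)}\kappa<2\kappa.$$
Split $T$ into sets $B_1,\dots,B_{2r}$ of size $b$, and consider one of the residual families. If $W$ belongs to it, then $W$ contains a member of size at most $r$. So by Fact~\ref{fact:mono}, at most $r$ of the events $L_{B_1},\dots,L_{B_{2r}}$ occur simultaneously, and each of them implies $L_T$. Summing over the families gives
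$$2r\kappa\le\sum_{j=1}^{2r}\ell(B_j)\le r\,\ell(T)<2r\kappa,$$
a contradiction.

Enforcer claims a safe set $B$. Since $B\neq U$, Avoider must reply, and her reply contains some $x\in U\setm B$. By \eqref{balance}, after her move $\Phi$ is again less than $1/2$. He continues in this way until $A$ belongs to all the families. This must happen, because $\Phi(A,\emptyset)$ is the number of families which do not contain $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{tight}}
Avoider will play in two stages, described by the following lemmata. The first is a variant of the criterion of Bednarska-Bzd\c{e}ga \cite{B14}. The second adapts the box-game strategy of \cite{CE}, in the form used for monotone games in \cite{HKSS}, to boxes which may overlap.

\begin{lemma}\label{wait}
Let $\cH$ be a collection of non-empty subsets of $X$ of size at most $R$, let $b\ge R$, and put $\Phi=\sum_{S\in\cH}(R/b)^{|S|}$. Avoider can avoid completing a member of $\cH$ until either the game ends, or it is her turn and at most $b\Phi$ elements are free.
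\end{lemma}

\begin{lemma}\label{box}
For every integer $t\ge1$ there is $k_0$ such that the following holds for all $k\ge k_0$ and all $b$. Suppose that it is Avoider's turn, and let $Y_1,\dots,Y_k$ be sets of free elements such that no element lies in more than $t$ of them. If $\sum_i|Y_i|\le\frac1{16}kb\ln k$, then Avoider can finish the game so that some $Y_i$ contains none of her elements.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{tight}}]
Let $n$ be large. We begin with $\mathcal C_r(n)$, and write $\beta=n^{2/r}(\ln n)^{-1/\binom r2}$.

For the lower bound, apply Fact~\ref{fact:janson} to the copies of $K_r$ containing a fixed vertex. Take $p_0=C_0/\beta$, where $C_0=C_0(r)$ is chosen so that $\mu=\binom{n-1}{r-1}p_0^{\binom r2}\ge2\ln n$. Since $\mu=O(\ln n)$, we have
$$\nu=O\Big(\mu^2\sum_{j=1}^{r-2}n^{-j}p_0^{-\binom{j+1}2}\Big)=O\Big(\mu^2\sum_{j=1}^{r-2}n^{-j(r-1-j)/r}\Big)=o(1).$$
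Hence at every density $p\ge p_0$, the expected number of vertices in no copy of $K_r$ is $o(1)$. By Theorem~\ref{local}, Enforcer wins for $b\le\beta/\big(4C_0\binom r2\big)$.

For the upper bound, let $R=r^2$ and $b\ge C\beta$, where $C=C(r)\ge R$ is large. Fix $k=\lfloor n^{1/r}\rfloor$ vertices, called \emph{roots}. Let $\cH$ consist of the copies of $K_r$ which contain a root, together with the stars with $r+1$ edges whose leaves are all roots. Then
$$\Phi\le kn^{r-1}(R/b)^{\binom r2}+n(kR/b)^{r+1}\le\frac RC\,k\ln n+o(1).$$
Avoider first follows Lemma~\ref{wait}. If the game ends during this stage, she has won. Otherwise it is her turn, at most $b\Phi$ edges are free, no root lies in a copy of $K_r$ in her graph, and every vertex is adjacent in her graph to at most $r$ roots.

For each root $v$, let $Y_v$ be the set of free edges which meet $v$ or one of its current neighbours in her graph. Each edge lies in at most $2r+2$ of these sets. Therefore $\sum_v|Y_v|\le(2r+2)b\Phi\le\frac1{16}kb\ln k$, provided that $C$ is large enough. By Lemma~\ref{box} she can avoid some $Y_v$ entirely. Then $v$ gains no neighbour and its neighbourhood gains no edge, so $v$ lies in no copy of $K_r$ at the end.

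Now consider $\mathcal D(n)$. For each pair of vertices, having a common neighbour is a property of rank two, and $\binom n2(1-p^2)^{n-2}<1/2$ for $p\ge2\sqrt{\ln n/n}$. The lower bound follows from Theorem~\ref{local}.

For the upper bound let $b\ge C\sqrt{n/\ln n}$, and fix $k=\lfloor n/2\rfloor$ disjoint pairs of vertices. Apply Lemma~\ref{wait} with $R=2$ to the paths of length at most two which join the vertices of one of the pairs. Here $\Phi\le k(2/b+4n/b^2)\le5k\ln n/C^2$. If the game is not over after this stage, let $Y_i$ be the set of free edges meeting the $i$th pair. For large $C$, Lemma~\ref{box} applies with $t=2$. If Avoider avoids $Y_i$, then the vertices of the $i$th pair remain at distance more than two in her graph.
\end{proof}

\subsection{Deriving Corollary~\ref{spanning} from Theorem~\ref{main}}

\begin{proof}[\textbf{Proof of Corollary~\ref{spanning}}]
In each case $p_c(\F)=O(1/\beta)$. This was proved by Johansson, Kahn and Vu \cite{JKV} for (i) and (ii), and by Montgomery \cite{Mo} for (iii). Theorem~\ref{main} gives the lower bounds.

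A graph with a $K_r$-factor belongs to $\mathcal C_r(n)$, so the upper bound in (i) follows from Theorem~\ref{tight}. For (ii), apply Lemma~\ref{box} at the start of the game, with $t=r$ and with $Y_v$ the set of all edges containing the vertex $v$. It shows that Avoider can keep a vertex isolated if $b\ge16\binom{n-1}{r-1}/\ln n$. The same argument with $r=2$ settles (iii).
\end{proof}

\section{Strategies for Avoider}\label{sec:avoider}

\subsection{The first stage}

\begin{proof}[\textbf{Proof of Lemma~\ref{wait}}]
Put $q=R/b\le1$. A member $S$ of $\cH$ has weight $0$ if it contains an element of Enforcer, and weight $q^{|S\setm A|}$ otherwise. The weight $d(x)$ of a free element $x$ is the total weight of the members containing it. In each turn Avoider claims a single element $x$ of least weight.

Her move raises the total weight of $\cH$ by at most $d(x)/q$, and does not lower the weight of any other element. Unless the game ends, Enforcer then claims at least $b$ elements, each of weight at least $d(x)$. A member of $\cH$ contains at most $R$ of them, so the total weight drops by at least $b\,d(x)/R=d(x)/q$. Hence the total weight is at most $\Phi$ before each of her moves.

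If more than $b\Phi$ elements are free, it follows that $d(x)\le R\Phi/|U|<q$. An element which completes a member of $\cH$ has weight at least $q$, so $x$ completes none.
\end{proof}

\subsection{The second stage}

\begin{proof}[\textbf{Proof of Lemma~\ref{box}}]
At least $k/2$ of the sets have size at most $s=\frac18b\ln k$. Choose $j=\lfloor k^{1/3}\rfloor$ of these uniformly at random. The intersections of any one of them with all the others have total size at most $ts$. So the expected total size of the pairwise intersections of the chosen sets is at most $j^2ts/(k/2-1)$, which is at most $b/2$ for large $k$. We may therefore fix $j$ sets of size at most $s$, and a set $O$ with $|O|\le b/2$, such that the $j$ sets are pairwise disjoint outside $O$. Their elements outside $O$ are called \emph{private}. Initially all $j$ sets are \emph{alive}. Avoider plays as follows.

\begin{enumerate}[{\rm (a)}]
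\item If some alive set has a free private element, she abandons an alive set with the largest number of such elements. She then claims all free elements which lie neither in $O$ nor in a set that is still alive.
\item Otherwise she claims all free elements outside $O$ or, if there are none, one element of $O$.
\end{enumerate}

A move of type (a) touches no set which remains alive. A move of type (b) touches at most $t$ alive sets, and it is her last move, since it leaves fewer than $b$ free elements. It thus suffices to show that more than $t$ sets are alive whenever it is her turn.

Consider the average number of free private elements in an alive set. It starts at no more than $s$, and a move of type (a) does not increase it. Suppose that $i$ sets are alive after such a move, and that Avoider gets another turn. Then Enforcer has claimed at least $b/2$ private elements of alive sets, which lowers the average by at least $b/(2i)$. If she ever had to move with only $t$ sets alive, the average would have dropped by at least
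$$\sum_{i=t}^{j-1}\frac b{2i}\ge\frac b2\ln\frac jt>s$$
for large $k$. This is impossible.
\end{proof}

\section{Clustered random sets}\label{sec:cluster}

In this section we prove Theorem~\ref{main}. Without a bound on the rank, the proof of Theorem~\ref{local} breaks down at one point: a large set $T$ may cost hardly more than each of its $b$-subsets. This means that $T$ is useful largely when many of its elements appear together. We shall profit from such a set by making the appearances of its elements positively correlated.

\subsection{The general setup}\label{sec:setup}
Fix $b\ge1$ and put
$$D=\Big\lceil1000\sqrt{\ln(eb)}\,\Big\rceil,\quad m=Db,\quad p=\frac1{100m},\quad\alpha=\frac{60}D,\quad\gamma=e^{-D/20}.$$
For integers $s\ge1$ let
$$\pi(s)=\gamma\,s^{-\alpha}e^{-60s/m}.$$
The function $\pi$ is decreasing, and $\pi(s)\le\gamma\le e^{-50}$.

\begin{defn}
A \emph{scheme} on a finite set $U$ is a collection $\cS$, possibly empty, of pairwise disjoint non-empty subsets of $U$, called \emph{blocks}. Elements in no block are \emph{loose}. The random set $W_\cS\subs U$ is generated as follows, with all choices independent.
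\begin{itemize}
\item Each loose element is included with probability $p$.
\item Each block $Z$ is \emph{on} with probability $\pi(|Z|)$, and \emph{off} otherwise. If it is on, each of its elements is included with probability $2p$. If it is off, none of them is.
\end{itemize}
The \emph{weight} of a block $Z$ is $w(Z)=\min\{1,|Z|/b\}$.
\end{defn}

For $U'\subs U$, let $\cS[U']$ be the scheme on $U'$ whose blocks are the non-empty sets $Z\cap U'$ with $Z\in\cS$. We shall use two properties of these random sets.

\begin{enumerate}[{\rm (P1)}]
\item For every $x\in U$ we have $\PP(x\in W_\cS\mid W_\cS\setm\{x\})\le2p$.
\item There is a coupling in which $W_\cS\cap U'\subs W_{\cS[U']}$.
\end{enumerate}
To see (P1), condition also on which blocks are on. Property (P2) holds because $\pi$ is decreasing.

For $1\le j\le s$, the probability that $W_\cS$ meets a block of size $s$ in a prescribed $j$-element subset is
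$$h_s(j)=\pi(s)(2p)^j(1-2p)^{s-j}.$$
The parameters are chosen so that the following estimates hold. They are verified in the appendix.

\begin{lemma}\label{numbers}
The functions $h_s$ and $\pi$ satisfy the following.
\begin{enumerate}[{\rm (i)}]
\item If $D/4\le j\le m$, then $h_m(j)\ge7p^j$.
\item If $b\le s<2b$ and $1\le j\le s$, then $\gamma(2p)^j\le2b^\alpha h_s(j)$.
\item If $1\le j\le s$ and $1\le j'\le s'$, then $h_{s+s'}(j+j')\ge28\,b^{2\alpha}h_s(j)h_{s'}(j')$.
\item If $0\le t<s$, then $\pi(s-t)\ge\Big(1+\dfrac{60t}{m\min\{1,s/b\}}\Big)\pi(s)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}
The theorem follows quickly from the next proposition, which occupies the rest of the section.

\begin{prop}\label{safe}
Let $\G$ be an increasing family on $U$ with $\emptyset\notin\G$. Let $\cS$ maximise $\PP(W_\cS\in\G)$ among all schemes on $U$, and suppose that the maximum is at least $1/2$. Then there is a safe set with respect to $\G$ and $W_\cS$.
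\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
For a position $(A,U)$ let
$$\Psi(A,U)=\max_{\cS}\ \PP(A\cup W_\cS\in\F),$$
where $\cS$ ranges over the schemes on $U$. Since $p\ge10^{-6}/(b\sqrt{\ln(eb)})\ge p_c(\F)$, the empty scheme shows that $\Psi\ge1/2$ after Avoider's first move.

Suppose that it is Enforcer's turn, $\Psi(A,U)\ge1/2$ and $A\notin\F$. Let $\cS$ attain the maximum. He claims the safe set $B$ which Proposition~\ref{safe} provides for the residual family. Avoider must reply with a non-empty set $A'\subs U\setm B$; fix $x\in A'$. By (P2) and \eqref{balance},
\begin{align*}
\Psi\big(A\cup A',\,U\setm(B\cup A')\big)&\ge\PP\big(A\cup A'\cup(W_\cS\setm B)\in\F\big)\\
&\ge\Psi(A,U)-\ell(B)+g_B(x)\ \ge\ \Psi(A,U).
\end{align*}
So Enforcer can keep $\Psi\ge1/2$ after every move of Avoider until her set belongs to $\F$. This must happen, since $\Psi(A,\emptyset)=0$ for $A\notin\F$.

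For the last assertion of the theorem, let $b$ be the integer on its right-hand side. If $b\ge1$, then $\ln(eb)\le\ln(e/p_c(\F))$, so the first assertion applies.
\end{proof}

\subsection{Main lemmata and the proof of Proposition~\ref{safe}}
From now on $\G$ and $\cS$ are as in the proposition, and $W=W_\cS$. Since $1/2\le\PP(W\ne\emptyset)\le2p|U|$, we have $|U|>b$. Let $\kappa$ be the least cost of a set of size $b$. A $b$-set of cost zero is safe, so we may assume that $\kappa>0$. By Fact~\ref{fact:mono}, every set of at least $b$ elements costs at least $\kappa$, and
\begin{equation}\label{small}
2\kappa\le4pb<1/2\le\PP(W\in\G)=\ell(U).
\end{equation}

The optimality of $\cS$ restricts sets of cost at most $2\kappa$ in three ways. They cannot contain many loose elements, many whole blocks, or many elements of blocks which remain valuable after the set is deleted.

\begin{lemma}[{\bf Loose elements}]\label{loose}
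Every set of $m$ loose elements costs more than $2\kappa$.
\end{lemma}

\begin{lemma}[{\bf Whole blocks}]\label{whole}
Every union of blocks of total weight at least $5$ costs more than $2\kappa$.
\end{lemma}

\begin{lemma}[{\bf Parts of blocks}]\label{parts}
Let $B\subs U$ satisfy $\ell(B)\le2\kappa$, and let $\cZ$ be a collection of blocks such that $\ell(B\cup Z)-\ell(B)\ge\kappa w(Z)/12$ for every $Z\in\cZ$. Then $\sum_{Z\in\cZ}|Z\cap B|<m$.
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition~\ref{safe}}]
Suppose that no set is safe. We start with a $b$-set $B$ of cost $\kappa$ and enlarge it. Along the way some blocks are \emph{removed} and some elements are \emph{picked}; initially there are none of either kind. At each step we apply the first applicable rule in the following list.

\begin{enumerate}[{\rm (a)}]
\item If $m$ loose elements have been picked, or the removed blocks have total weight at least $5$, stop.
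\item If some block $Z$ which has not been removed satisfies $\ell(B\cup Z)-\ell(B)<\kappa w(Z)/12$, remove it and replace $B$ by $B\cup Z$.
\item If $m$ picked elements lie in blocks which have not been removed, stop.
\item Pick an element $x\in U\setm B$ with $g_B(x)<\ell(B)$, and add it to $B$.
\end{enumerate}

We first bound the number of picked elements. At every moment at most $m$ of them are loose, and at most $m$ lie in blocks which have not been removed. When a block $Z$ is removed, it therefore contains at most $\min\{m,|Z|\}\le m\,w(Z)$ picked elements, and it acquires no more later. The removed blocks always have total weight less than $6$. Hence at most $8m$ elements are ever picked.

Next we show by induction that $\ell(B)\le2\kappa$ throughout. As long as this holds, \eqref{small} gives $B\ne U$. Since $B$ is not safe, the element required in rule (d) exists. By (P1) and Fact~\ref{fact:ratio}, adding it raises the cost by at most $\frac{2p}{1-2p}\cdot2\kappa\le5p\kappa$. Thus after every step
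$$\ell(B)\le\kappa+6\cdot\frac\kappa{12}+8m\cdot5p\kappa=1.9\,\kappa,$$
which completes the induction.

The process is finite, so it stops by rule (a) or rule (c). The set $B$ contains all picked elements and all removed blocks. Hence stopping by rule (a) contradicts Lemma~\ref{loose} or Lemma~\ref{whole}. If the process stops by rule (c), then rule (b) is not applicable, and the blocks which have not been removed contradict Lemma~\ref{parts}.
\end{proof}

\subsection{Forming a new block}
Lemmata~\ref{loose} and~\ref{whole} both rest on the following comparison.

\begin{lemma}\label{merge}
Let $Q$ be a non-empty union of blocks and loose elements with $\ell(Q)\le2\kappa$. Let $\cA$ be a collection of non-empty subsets of $Q$ such that
$$h_{|Q|}(|S|)\ge7\,\PP(W\cap Q=S)\qquad\text{for every }S\in\cA.$$
Then $\PP(L_Q\text{ and }W\cap Q\in\cA)<\kappa/3$.
\end{lemma}

\begin{proof}
Let $\cS'$ be the scheme which agrees with $\cS$ outside $Q$ and has $Q$ as a single block. For $S\subs Q$ put
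$$u(S)=\PP\big(W\setm Q\notin\G\text{ and }(W\setm Q)\cup S\in\G\big).$$
In both schemes the parts of the random set inside and outside $Q$ are independent, and the parts outside $Q$ have the same distribution. Therefore
\begin{align*}
\PP(W_{\cS'}\in\G)-\PP(W\setm Q\in\G)&\ge\sum_{S\in\cA}h_{|Q|}(|S|)\,u(S)\\
&\ge7\sum_{S\in\cA}\PP(W\cap Q=S)\,u(S)\\
&=7\,\PP(L_Q\text{ and }W\cap Q\in\cA).
\end{align*}
By the optimality of $\cS$, the left-hand side is at most $\ell(Q)\le2\kappa$. The lemma follows, as $2/7<1/3$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{loose}}]
Suppose that $Q$ is a set of $m$ loose elements with $\ell(Q)\le2\kappa$. Split it into sets $B_1,\dots,B_D$ of size $b$, and let $N$ be the number of events $L_{B_i}$ which occur. Then $\mathbb EN\ge D\kappa$. By Fact~\ref{fact:mono} we have $N\le\min\{D,|W\cap Q|\}$, and $N=0$ outside $L_Q$. Hence
$$D\kappa\le\frac D4\cdot2\kappa+D\cdot\PP\big(L_Q\text{ and }|W\cap Q|\ge D/4\big),$$
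and the last probability is at least $\kappa/2$. On the other hand, $\PP(W\cap Q=S)\le p^{|S|}$ for every $S\subs Q$. By Lemma~\ref{numbers}(i), Lemma~\ref{merge} applies to the subsets of $Q$ of size at least $D/4$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{whole}}]
Suppose that some blocks of total weight at least $5$ have a union of cost at most $2\kappa$. We arrange them into disjoint \emph{packs}. Each block of size at least $b$ is a pack on its own. The smaller blocks are grouped greedily into packs whose sizes lie in $[b,2b)$, until the remaining ones have total size less than $b$. The blocks in one pack have total weight less than $2$, and the remaining ones have total weight less than $1$. So there are at least three packs $P_1,P_2,P_3$, which we regard as subsets of $U$.

Each pack costs at least $\kappa$. Thus
$$2\kappa\ge\PP(L_{P_1}\cup L_{P_2}\cup L_{P_3})\ge3\kappa-\sum_{i<j}\PP(L_{P_i}\cap L_{P_j}),$$
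and we may assume that $\PP(L_{P_1}\cap L_{P_2})\ge\kappa/3$. Put $Q=P_1\cup P_2$, and let $\cA$ consist of the subsets of $Q$ which meet both packs. By Fact~\ref{fact:mono},
\begin{equation}\label{both}
\PP(L_Q\text{ and }W\cap Q\in\cA)\ge\kappa/3.
\end{equation}

For every pack $P$ and every non-empty $S\subs P$ we have
$$\PP(W\cap P=S)\le2b^\alpha h_{|P|}(|S|).$$
This is clear if $P$ is a single block. Otherwise it follows from Lemma~\ref{numbers}(ii), since $S\subs W$ requires some fixed block to be on, and so has probability at most $\gamma(2p)^{|S|}$. The sets $W\cap P_1$ and $W\cap P_2$ are independent. Hence Lemma~\ref{numbers}(iii) gives, for every $S\in\cA$,
$$7\,\PP(W\cap Q=S)\le28\,b^{2\alpha}\,h_{|P_1|}(|S\cap P_1|)\,h_{|P_2|}(|S\cap P_2|)\le h_{|Q|}(|S|).$$
Now \eqref{both} contradicts Lemma~\ref{merge}.
\end{proof}

\subsection{Shrinking the blocks}
It remains to prove Lemma~\ref{parts}. A smaller block is more likely to be on. We show that if the lemma failed, then deleting $B$ from the blocks would gain more in this way than it loses.

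\begin{proof}[\textbf{Proof of Lemma~\ref{parts}}]
Suppose not, and choose integers $0\le t_Z\le|Z\cap B|$ with $\sum_{Z\in\cZ}t_Z=m$. For $Z\in\cZ$ write
$$v_Z=\ell(B\cup Z)-\ell(B),\qquad\pi_Z=\pi(|Z|),\qquad\delta_Z=\frac{60\,t_Z}{m\,w(Z)}.$$
By assumption,
\begin{equation}\label{refund}
\sum_{Z\in\cZ}\delta_Zv_Z\ge5\kappa.
\end{equation}
Since $v_Z>0$, the set $Z\setm B$ is non-empty. Lemma~\ref{numbers}(iv) and the monotonicity of $\pi$ give
\begin{equation}\label{room}
(1+\delta_Z)\pi_Z\le\pi(|Z|-t_Z)\le\pi(|Z\setm B|).
\end{equation}

For each $Z\in\cZ$, independently of $W$ and of each other, define a random set $R_Z$ as follows. With probability $\delta_Z\pi_Z$ it is a fresh sample of $(Z\setm B)_{2p}$, and otherwise it is empty. Put
$$W^+=(W\setm B)\cup\bigcup\{R_Z:Z\in\cZ\text{ is off}\}.$$
For $Z\in\cZ$, the part of $W^+$ in $Z\setm B$ is a sample of $(Z\setm B)_{2p}$ with probability $\pi_Z+(1-\pi_Z)\delta_Z\pi_Z$, and is empty otherwise. The parts in different blocks and the loose elements are independent. By \eqref{room} and the monotonicity of $\pi$, we can couple $W^+$ so that it is contained in $W_{\cS[U\setm B]}$. We may regard $\cS[U\setm B]$ as a scheme on $U$, in which the elements of $B$ are loose; this only enlarges its random set. The optimality of $\cS$ therefore gives
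\begin{equation}\label{upper}
\PP(W^+\in\G)\le\PP(W\in\G)\le\PP(W\setm B\in\G)+2\kappa.
\end{equation}

We now bound the same probability from below. For $Z\in\cZ$ put $W_Z=W\setm(B\cup Z)$. Let $H_Z$ be the event that
$$Z\text{ is off},\quad W_Z\notin\G,\quad W_Z\cup R_Z\in\G,\quad R_{Z'}=\emptyset\text{ for all }Z'\in\cZ\setm\{Z\}.$$
The event $H_Z$ forces $R_Z\ne\emptyset$, so these events are pairwise disjoint. Each of them implies that $W\setm B\notin\G$ and $W^+\in\G$.

Let $\rho_Z$ be the probability that $W_Z\notin\G$ while the union of $W_Z$ with an independent sample of $(Z\setm B)_{2p}$ lies in $\G$. Then
$$v_Z=\PP(W\setm B\in\G,\ W_Z\notin\G)=\pi_Z\rho_Z.$$
Since $2p\le1/b$, we also have
$$\sum_{Z\in\cZ}\PP(R_Z\ne\emptyset)\le\sum_{Z\in\cZ}\delta_Z\pi_Z\min\{1,2p|Z|\}\le\gamma\sum_{Z\in\cZ}\delta_Zw(Z)=60\gamma.$$
By independence,
$$\PP(H_Z)\ge(1-\pi_Z)\cdot\delta_Z\pi_Z\rho_Z\cdot(1-60\gamma)\ge\tfrac12\delta_Zv_Z.$$
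Together with \eqref{refund}, this yields $\PP(W^+\in\G)\ge\PP(W\setm B\in\G)+\frac52\kappa$, contradicting \eqref{upper}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have shown that Enforcer achieves the probabilistic intuition in every monotone game up to a factor of $O(\sqrt{\ln(eb)})$. This falls short of a full answer to the question in Section~\ref{intro}, which we expect to be positive.

\begin{conj}\label{conj:const}
There is an absolute constant $c>0$ such that Enforcer wins the monotone $(1:b)$ $\F$-game whenever $p_c(\F)\le c/b$.
\end{conj}

The conjecture would give $\fm(\F)=\Theta(\beta)$ in all three cases of Corollary~\ref{spanning}. In our proof the loss has a single source. Lemma~\ref{parts} needs $\pi(s)$ to decay like $s^{-\alpha}$, with $\alpha$ of order $1/D$, over the whole range $1\le s\le b$. A new block of size $m$ must then pay a factor $b^{\Theta(1/D)}$ out of a gain of $2^{\Theta(D)}$, and this requires $D^2=\Omega(\ln b)$.

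The reverse inequality $\fm(\F)=O(1/p_c(\F))$ holds for the games in Theorem~\ref{tight} but fails for the triangle game. It would be interesting to find a natural general condition which implies it.

Finally, Theorem~\ref{main} has no direct analogue under the strict rules. Let the board consist of many disjoint pairs, and let $\F$ be the family of sets containing one of the pairs. Then $p_c(\F)$ is arbitrarily small, yet Avoider wins the strict $(1:1)$ game by a pairing strategy. Further divisibility obstructions are described in \cite{FKN}. One may still ask whether the theorem holds under the strict rules when $\F$ is a property of graphs on $n$ vertices which is invariant under isomorphism.

\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BL} M. Bednarska and T. {\L}uczak, \emph{Biased positional games for which random strategies are nearly optimal}, Combinatorica \textbf{20} (2000), 477--488.

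\bibitem{B14} M. Bednarska-Bzd\c{e}ga, \emph{Avoider--Forcer games on hypergraphs with small rank}, Electron. J. Combin. \textbf{21} (2014), P1.2.

\bibitem{BBGT} M. Bednarska-Bzd\c{e}ga, O. Ben-Eliezer, L. Gishboliner and T. Tran, \emph{On the separation conjecture in Avoider--Enforcer games}, J. Combin. Theory Ser. B \textbf{138} (2019), 41--77.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, \emph{Biased positional games}, Ann. Discrete Math. \textbf{2} (1978), 221--229.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{FKN} A. Ferber, M. Krivelevich and A. Naor, \emph{Avoider--Enforcer games played on edge disjoint hypergraphs}, arXiv:1208.5878.

\bibitem{Fo} J. Forcan, \emph{Avoiding two cycles in Avoider--Enforcer games}, arXiv:2610.29522.

\bibitem{GS} H. Gebauer and T. Szab\'o, \emph{Asymptotic random graph intuition for the biased connectivity game}, Random Structures Algorithms \textbf{35} (2009), 431--443.

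\bibitem{stars} A. Grzesik, M. Mikala\v{c}ki, Z. L. Nagy, A. Naor, B. Patk\'os and F. Skerman, \emph{Avoider--Enforcer star games}, arXiv:1302.2555.

\bibitem{HKSS} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Avoider--Enforcer: the rules of the game}, J. Combin. Theory Ser. A \textbf{117} (2010), 152--163.

\bibitem{book} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

\bibitem{HKS} D. Hefetz, M. Krivelevich and T. Szab\'o, \emph{Avoider--Enforcer games}, J. Combin. Theory Ser. A \textbf{114} (2007), 840--853.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JKV} A. Johansson, J. Kahn and V. Vu, \emph{Factors in random graphs}, Random Structures Algorithms \textbf{33} (2008), 1--28.

\bibitem{Kr} M. Krivelevich, \emph{The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$}, J. Amer. Math. Soc. \textbf{24} (2011), 125--131.

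\bibitem{KS} M. Krivelevich and T. Szab\'o, \emph{Biased positional games and small hypergraphs with large covers}, Electron. J. Combin. \textbf{15} (2008), R70.

\bibitem{Mo} R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{Ne} R. Nenadov, \emph{Probabilistic and game thresholds}, arXiv:2610.30730.

\bibitem{Sp} J. Spencer, \emph{Threshold functions for extension statements}, J. Combin. Theory Ser. A \textbf{53} (1990), 286--305.

\end{thebibliography}

\appendix
\section{Numerical estimates: Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{numbers}}]
We have $D\ge1000$ and $\ln b\le10^{-6}D^2$. Hence
$$\alpha\le0.06,\qquad b^\alpha\le e^{D/1000},\qquad D^\alpha\le e^{1/2}.$$

(i) Since $m=Db$, $(1-2p)^m\ge1-2pm=0.98$ and $2^{1/4}\ge e^{0.17}$, we get
$$\frac{h_m(j)}{p^j}\ge0.98\,\gamma\,(Db)^{-\alpha}e^{-60}\,2^{D/4}\ge e^{(0.17-0.05-0.001)D-61}\ge7.$$

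(ii) For $s<2b$,
$$\frac{h_s(j)}{\gamma(2p)^j}\ge(2b)^{-\alpha}e^{-120/D}(1-4pb)\ge0.95\cdot0.88\cdot0.99\cdot b^{-\alpha}\ge\frac1{2b^\alpha}.$$

(iii) Since $ss'/(s+s')\ge1/2$,
$$\frac{h_{s+s'}(j+j')}{h_s(j)h_{s'}(j')}=\frac1\gamma\Big(\frac{ss'}{s+s'}\Big)^\alpha\ge\frac12e^{D/20}\ge28\,e^{D/500}\ge28\,b^{2\alpha}.$$

(iv) Using $\alpha=60b/m$, we obtain
$$\frac{\pi(s-t)}{\pi(s)}=\Big(1-\frac ts\Big)^{-\alpha}e^{60t/m}\ge1+\frac{\alpha t}s+\frac{60t}m=1+\frac{60t}m\Big(1+\frac bs\Big),$$
and $1+b/s\ge1/\min\{1,s/b\}$.
\end{proof}

\end{document}
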